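\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\mx}[1]{\mathbf{#1}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}

\newtheorem{pr}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}{Example}

\title{On optimality of circular weakly balanced\\
repeated-measurements designs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of the theorem of
\citet{BCFKM} on the universal optimality of circular weakly balanced designs
among designs in which no treatment follows itself. The trace of every
competing information matrix is bounded by a single explicit sum of squares.
The argument also lowers the number of subjects required for $t$ treatments
from $t(t-1)/2$ to $2(t-1)$.
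\end{abstract}

\noindent\textit{MSC subject classifications.} Primary 62K05; secondary 62K10.

\noindent\textit{Keywords and phrases.} Carry-over effect, circular weakly
balanced design, least squares, universal optimality.

\section{Introduction}

Universal optimality of circular repeated-measurements designs is well
understood when the carry-over effects can be balanced exactly. We consider
designs with $t$ treatments, $t$ periods and $n$ subjects, for which balance
between distinct treatments needs $n$ to be a multiple of $t-1$.

\citet{Magda} established the optimality of circular balanced uniform designs
within a subclass of competitors, and \citet{Kunert} removed the restriction
to a subclass. \citet{Druilhet} treated the model without period effects.
For other values of $n$, \citet{FM12} introduced circular weakly balanced
designs (CWBDs). When $n>t-1$, their optimality result compares a CWBD only
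with equireplicated designs in which no treatment follows itself.

\citet[Theorem~5]{BCFKM} dispensed with equal replication when $t\geq5$ is odd
and $n\geq t(t-1)/2$ is an odd multiple of $(t-1)/2$. (Numbered statements of
that paper are quoted from its arXiv version.) Their proof, which is the only
one known to us, starts from a trace inequality of \citet{Kunert} and derives
two further bounds. One serves for designs far from uniformity on subjects.
The other serves for the remaining designs; it is obtained by singling out the
evenly distributed treatments and sorting their neighbour counts, and it is
then maximized by differentiation.

In this paper we replace these steps by the expansion of one square. The trace
of an information matrix is a residual sum of squares, so any trial fit bounds
it from above. This principle is standard. With a scalar carry-over coefficient
it underlies the method of \citet{Kushner}, which \citet{ZAL} applied to
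circular designs. Our addition is to perturb the scalar by a matrix of signs,
recording which ordered pairs of treatments are too frequent in the competing
design and which are too rare. As in \citet{BCFKM}, the bound then rests on the
integrality of the neighbour counts and of the treatment--subject counts.
One calculation covers all competitors, and it needs only $n\geq2(t-1)$. The
sole result that the proof quotes is the criterion of \citet{Kiefer}.

\section{Models and designs}

Let $t\geq3$. A circular design $d$ gives treatment $d(p,u)\in\{1,\dots,t\}$
to subject $u$ in period $p$, for $1\leq u\leq n$ and $1\leq p\leq t$, and has
a pre-period with $d(0,u)=d(t,u)$. We write $\Lambda_{t,n,t}$ for the class of
such designs with $d(p,u)\neq d(p-1,u)$ for all $p$ and $u$.

We consider the full model
\begin{equation}\label{full}
\mx y=\mx P\boldsymbol\alpha+\mx U\boldsymbol\beta
+\mx T_d\boldsymbol\tau+\mx F_d\boldsymbol\rho+\boldsymbol\varepsilon
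\end{equation}
and the model without period effects
\begin{equation}\label{block}
\mx y=\mx U\boldsymbol\beta
+\mx T_d\boldsymbol\tau+\mx F_d\boldsymbol\rho+\boldsymbol\varepsilon .
\end{equation}
The errors are uncorrelated, with zero mean and equal variances. The $nt$ rows
of $\mx P$, $\mx U$, $\mx T_d$ and $\mx F_d$ are indexed by the pairs $(p,u)$.
Row $(p,u)$ has a $1$ in column $p$, $u$, $d(p,u)$ and $d(p-1,u)$ respectively,
and zeros elsewhere. Thus $\boldsymbol\tau$ contains the direct effects and
$\boldsymbol\rho$ the carry-over effects. The symbols $\mx I$, $\mx J$ and
$\mx 1$ denote identity matrices, all-ones matrices and all-ones vectors of
suitable sizes.

Put
\[
\mx S_d=\mx T_d'\mx F_d=(s_{ij}),\qquad
\mx N_d=\mx T_d'\mx U=\mx F_d'\mx U=(n_{iu}).
\]
Here $s_{ij}$ counts how often treatment $i$ follows treatment $j$, and
$n_{iu}$ counts how often subject $u$ receives treatment $i$. The two
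expressions for $\mx N_d$ agree by circularity, and each column of $\mx N_d$
sums to $t$. A matrix of the form $a\mx I+b\mx J$ is \emph{completely
symmetric}. As in \citet{Magda} and \citet{FM12}, a design $d$ in
$\Lambda_{t,n,t}$ is
\begin{itemize}
\item[(i)] \emph{uniform on subjects} if $\mx N_d=\mx J$;
\item[(ii)] \emph{uniform} if, in addition, each treatment occurs $n/t$ times
in each period;
\item[(iii)] a \emph{CWBD} if $s_{ij}\in\{\lambda-1,\lambda\}$ for $i\neq j$,
where $\lambda=\lceil n/(t-1)\rceil$, if
$\mx S_d\mx 1=\mx S_d'\mx 1=n\mx 1$, and if $\mx S_d\mx S_d'$ is completely
symmetric.
\end{itemize}

\section{Optimality}

\subsection{Preliminaries}

Let $\omega^\perp(\mx X)$ project orthogonally onto the orthogonal complement
of the column space of $\mx X$. The information matrix for direct effects
under model $(g)$ is
\[
\mx C_d^{(g)}=\mx T_d'\,\omega^\perp(\mx X_d^{(g)})\,\mx T_d,
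\qquad\mbox{where}\quad
\mx X_d^{(1)}=(\mx P:\mx U:\mx F_d),\quad \mx X_d^{(2)}=(\mx U:\mx F_d).
\]
Interchanging $\mx T_d$ and $\mx F_d$ gives the information matrix
$\widetilde{\mx C}_d^{(g)}$ for carry-over effects. These matrices are
non-negative definite, and their rows and columns sum to zero because
$\mx T_d\mx 1=\mx F_d\mx 1=\mx U\mx 1$.

A design is \emph{universally optimal} over a class if its information matrix
minimizes, over that class, every convex criterion $\Phi$ which is invariant
under permutations of the treatments and for which $\Phi(b\mx C)$ is
non-increasing in $b\geq0$. For information matrices with zero row and column
sums, Proposition~1 of \citet{Kiefer} states that a design is universally
optimal if its information matrix is completely symmetric and has the largest
trace in the class.

Write $\langle\mx A,\mx B\rangle=\tr(\mx A'\mx B)$ and
$\|\mx A\|^2=\langle\mx A,\mx A\rangle$. If the columns of $\mx T_d-\mx Z$ lie
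in the column space of $(\mx U:\mx F_d)$, then under either model
\begin{equation}\label{ls}
\tr\mx C_d^{(g)}=\|\omega^\perp(\mx X_d^{(g)})\mx T_d\|^2
=\|\omega^\perp(\mx X_d^{(g)})\mx Z\|^2\leq\|\mx Z\|^2 .
\end{equation}

\subsection{Optimality results}

Throughout this subsection, $t$ is odd, $m=t-1$, and $n$ is an odd multiple of
$m/2$. Thus $n/m$ is half an odd integer. Put
\[
B=nt-\frac{nt}{m}-\frac{tm}{4n}.
\]
We first bound the trace for an arbitrary competitor, and then show that a
suitable CWBD has trace $B$. In the proofs we omit the subscript $d$.

\begin{pr}\label{bound}
Let $d\in\Lambda_{t,n,t}$ and $q=\sum_{i,u}(n_{iu}-1)^2$. For $g=1,2$, both
$\tr\mx C_d^{(g)}$ and $\tr\widetilde{\mx C}_d^{(g)}$ are at most
\[
B-\frac{tq}{m^2}\Bigl(1-\frac{2m}{n}\Bigr).
\]
\end{pr}

\begin{proof}
Let $\mx E=(e_{ij})$ be the $t\times t$ matrix with zero diagonal in which,
for $i\neq j$, the entry $e_{ij}=\pm1$ is the sign of $s_{ij}-n/m$. Since
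$s_{ij}$ is an integer, $e_{ij}(s_{ij}-n/m)\geq1/2$ for $i\neq j$. Put
\[
\mx W=\mx T+\frac1m\mx F-\frac1m\mx U\mx N',
\qquad
\mx Z=\mx W-\frac1{2n}\mx F\mx E'.
\]
By~(\ref{ls}),
\begin{equation}\label{square}
\tr\mx C^{(g)}\leq\|\mx Z\|^2
=\|\mx W\|^2-\frac1n\langle\mx W,\mx F\mx E'\rangle
+\frac1{4n^2}\|\mx F\mx E'\|^2 .
\end{equation}
We take the three terms in turn.

No treatment follows itself, so each row of $\mx T+\mx F/m$ has squared length
$1+1/m^2$. The projection of this matrix onto the column space of $\mx U$ is
$\mx U\mx U'(\mx T+\mx F/m)/t=\mx U\mx N'/m$. Since $\mx U'\mx U=t\mx I$ and
$\|\mx N\|^2=nt+q$, Pythagoras' theorem gives
\[
\|\mx W\|^2=nt\Bigl(1+\frac1{m^2}\Bigr)-\frac{t(nt+q)}{m^2}
=nt-\frac{nt}{m}-\frac{tq}{m^2}.
\]

Since $\mx F'\mx F$ is diagonal, the $(i,j)$ entry of $\mx W'\mx F$ for
$i\neq j$ is $s_{ij}-\frac1m\sum_u n_{iu}n_{ju}$. Hence
\[
\langle\mx W,\mx F\mx E'\rangle
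=\sum_{i\neq j}e_{ij}\Bigl(s_{ij}-\frac nm\Bigr)
-\frac1m\sum_{i\neq j}\sum_u e_{ij}(n_{iu}n_{ju}-1)
\geq\frac{tm}{2}-\frac{2tq}{m},
\]
because $\sum_i n_{iu}=t$ and the $n_{iu}$ are non-negative integers, so that
\[
\sum_{i,j,u}|n_{iu}n_{ju}-1|
\leq\sum_{i,j,u}\bigl(n_{iu}|n_{ju}-1|+|n_{iu}-1|\bigr)
=2t\sum_{i,u}|n_{iu}-1|\leq2tq .
\]

Each of the $nt$ rows of $\mx F\mx E'$ is a row of $\mx E'$, so
$\|\mx F\mx E'\|^2=ntm$. Substitution in~(\ref{square}) now yields
\[
\tr\mx C^{(g)}\leq nt-\frac{nt}{m}-\frac{tq}{m^2}
-\frac{tm}{2n}+\frac{2tq}{nm}+\frac{tm}{4n}
=B-\frac{tq}{m^2}\Bigl(1-\frac{2m}{n}\Bigr).
\]

We have used only that corresponding rows of $\mx T$ and $\mx F$ are distinct
standard basis vectors, and that $\mx T'\mx U=\mx F'\mx U$. These properties
are symmetric in $\mx T$ and $\mx F$, so the same bound holds for
$\tr\widetilde{\mx C}^{(g)}$.
\end{proof}

The next proposition is known; cf.~\citet{FM12} and \citet{BCFKM}. We prove it
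to keep the paper self-contained.

\begin{pr}\label{attain}
Let $d$ be a CWBD in $\Lambda_{t,n,t}$. Suppose that $g=1$ and $d$ is uniform,
or that $g=2$ and $d$ is uniform on subjects. Then $\mx C_d^{(g)}$ and
$\widetilde{\mx C}_d^{(g)}$ are equal, are completely symmetric, and have
trace $B$.
\end{pr}

\begin{proof}
Since $\mx F'\mx F=n\mx I$, the residual of $\mx T$ after projection on the
columns of $\mx F$ is $\mx Y=\mx T-\mx F\mx S'/n$. Now
$\mx U'\mx T=\mx U'\mx F=\mx J$ and $\mx J\mx S'=n\mx J$, so $\mx U'\mx Y=\mx 0$.
If $d$ is uniform then $\mx P'\mx T=\mx P'\mx F=(n/t)\mx J$, so also
$\mx P'\mx Y=\mx 0$. Thus $\mx Y=\omega^\perp(\mx X^{(g)})\mx T$. It follows
that
\[
\mx C^{(g)}=\mx Y'\mx Y=n\mx I-\frac1n\mx S\mx S',
\qquad\mbox{and likewise}\qquad
\widetilde{\mx C}^{(g)}=n\mx I-\frac1n\mx S'\mx S .
\]
The symmetric matrices $\mx S\mx S'$ and $\mx S'\mx S$ have the same spectrum,
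and both send $\mx 1$ to $n^2\mx 1$. The first is completely symmetric, so its
other $t-1$ eigenvalues are all equal. Hence $\mx S'\mx S=\mx S\mx S'$.

The $m$ off-diagonal entries in a row of $\mx S$ are $n/m\pm1/2$ and have mean
$n/m$, so their squares sum to $n^2/m+m/4$. The trace is therefore
$nt-(t/n)(n^2/m+m/4)=B$.
\end{proof}

The two propositions give the theorem at once.

\begin{thm}\label{main}
Let $t\geq3$ be odd, and let $n\geq2(t-1)$ be an odd multiple of $(t-1)/2$.
Let $d^*$ be a CWBD in $\Lambda_{t,n,t}$.
\begin{itemize}
\item[(a)] If $d^*$ is uniform, then under model~(\ref{full}) it is
universally optimal over $\Lambda_{t,n,t}$, both for direct effects and for
carry-over effects.
\item[(b)] If $d^*$ is uniform on subjects, then the same holds under
model~(\ref{block}).
\end{itemize}
\end{thm}

\begin{proof}
Since $n\geq2m$, Proposition~\ref{bound} shows that neither information matrix
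of any design in $\Lambda_{t,n,t}$ has trace greater than $B$. By
Proposition~\ref{attain}, both information matrices of $d^*$ are completely
symmetric with trace $B$. Kiefer's criterion applies.
\end{proof}

If $t\geq5$ then $t(t-1)/2>2(t-1)$, so Theorem~\ref{main} contains the whole
of Theorem~5 of \citet{BCFKM}.

The choice of $\mx Z$ has a simple explanation. For a CWBD which is uniform on
subjects we have $\mx S=(n/m)(\mx J-\mx I)+\mx E/2$ and $\mx N=\mx J$, and then
$\mx Z$ is the exact residual $\mx Y$. Thus each competitor is tested against
the formula which is exact for $d^*$, evaluated at the competitor's own signs
and counts.

\section{Constructions}

For a uniform design, $t$ divides $n$, so an odd multiple $n$ of $(t-1)/2$ is
automatically at least $t(t-1)/2$. The weaker condition on $n$ therefore
matters only in part~(b) of Theorem~\ref{main}. There it covers further
designs that have already been constructed.

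\begin{eg}
Let $t\geq7$ be a prime with $t\equiv3\bmod4$, and label the treatments by the
integers modulo $t$. For each non-zero $s$, give the sequence
$(0,s,2s,\dots,(t-1)s)$ to $h+1$ subjects if $s$ is a square, and to $h$
subjects otherwise. By Construction~1 and Theorem~1 of \citet{BCFKM}, this is
a CWBD, uniform on subjects, with $n=(2h+1)(t-1)/2$. Their Theorem~5 gives its
optimality over $\Lambda_{t,n,t}$ under model~(\ref{block}) for
$h\geq(t-1)/2$, while Theorem~\ref{main} gives it for all $h\geq2$. For
$t=11$, this adds the designs with $25$, $35$ and $45$ subjects.
\end{eg}

The only odd multiples of $(t-1)/2$ outside the range of Theorem~\ref{main}
are $(t-1)/2$ and $3(t-1)/2$. We make no claim about these two values.

\end{document}
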